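\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}

\title{The cost of a pillar:\\ explicit and asymptotically sharp degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pillar is obtained from a prism by subdividing all its rungs equally often. Thomassen conjectured in 1989 that minimum degree $10^{10^{10}}$ forces a pillar, and Gil Fern\'andez and Liu proved that some unspecified constant does. We show that average degree $10^{100}$ is enough, which gives the conjecture with its original constant. More generally, average degree $10^{100}\binom k2$ forces a balanced $K_k$-pillar, that is, $k$ cycles joined in pairs as in a pillar by paths of one common length. We also determine the thresholds for this structure asymptotically. They are $(2+o(1))k^2$ for average degree and $(\frac32+o(1))k^2$ for minimum degree.
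\end{abstract}

\section{Introduction}
Once a structure is known to appear in all graphs of large constant average degree, the next question is how large that constant has to be. Clique subdivisions are the classical example. Mader~\cite{Mad} proved that some average degree depending only on $k$ forces a $K_k$-subdivision. Three decades later, Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KSz} showed that the right order is $k^2$. The story was repeated for balanced subdivisions, in which all paths have the same length. Liu and Montgomery~\cite{LM} proved that a constant suffices, and the order $k^2$ was obtained independently in~\cite{GHLPW} and~\cite{LTWY}. We refer to the survey~\cite{Mon} for more history.

In these results the vertices of degree at least three may be placed far apart. Much less is known when they must be adjacent. Pyber, R\"odl and Szemer\'edi~\cite{PRS} showed that no constant average degree forces a $3$-regular subgraph. On the positive side, a constant does force nested cycles without crossings, by work of Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL} for two cycles and of Ai, Gutin and Hao~\cite{AGH} in general.

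\subsection{Main results}
Let $k\ge2$. A \emph{balanced $K_k$-pillar} consists of disjoint cycles $C_a=v_{a,1}\dots v_{a,s}$, $a\in[k]$, of a common length $s\ge3$, together with a $v_{a,i},v_{b,i}$-path for every $a<b$ and $i\in[s]$. These paths have a common length $\ell\ge1$ and are internally disjoint from each other and from the cycles. For $k=2$ this is a \emph{pillar}.

Thomassen~\cite{Tho} conjectured that minimum degree $10^{10^{10}}$ forces a pillar. Gil Fern\'andez and Liu~\cite{GL} proved that some constant average degree $C$ does, without giving a value of $C$. They also stated, leaving out the proof, that some $C(k)$ forces a \emph{$K_k$-pillar}, in which the length of the paths may depend on the pair $\{a,b\}$. Dragani\'c~\cite{Dra} recently sketched a short route to pillars in $n$-vertex graphs of average degree $2^{C\log^*n}$. We are not aware of any earlier explicit bound on $C$ or on the growth of $C(k)$.

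Our first theorem supplies both.

\begin{theorem}\label{thm-explicit}
For every $k\ge2$, every graph with average degree at least $10^{100}\binom k2$ contains a balanced $K_k$-pillar. In particular, every graph with average degree at least $10^{100}$ contains a pillar.
\end{theorem}

A $K_k$-pillar contains a $K_k$-subdivision, so the order $k^2$ is optimal, whether or not we ask for balance. Our second theorem finds the leading constant in the balanced case, both for average degree and in Thomassen's setting of minimum degree.

\begin{theorem}\label{thm-sharp}
Let $\gamma>0$ and let $k$ be sufficiently large. Every graph with average degree at least $(2+\gamma)k^2$, and every graph with minimum degree at least $(\frac32+\gamma)k^2$, contains a balanced $K_k$-pillar. Neither $2$ nor $\frac32$ can be replaced by a smaller constant.
\end{theorem}

\subsection{Discussions}
\subsubsection{Our approach}
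As in~\cite{KSz}, we pass to a sublinear expander, with $n$ vertices and degree about $d$, and argue according to the size of $n$.

When $n\ge d^{30}$, we follow the outline of~\cite{GL}. We find many \emph{krakens}~\cite{GKKL}, which are cycles with paths leading away from every vertex, and join their legs through the \emph{adjusters} of~\cite{LM}. The difficulty is to find these objects while avoiding everything built before. Our main tool is Lemma~\ref{lem-prune}. It says that after a small set has been deleted, a few more deletions restore both the minimum degree and the expansion at every scale. Any shortest cycle in what remains is then the body of a kraken. All the estimates are polynomial in $d$ and $\log n$, which keeps the constant moderate, and the host graph need not be bipartite, which matters for Theorem~\ref{thm-sharp}.

When $n<d^{30}$ there may be no room for this construction. Provided that $n/k^2$ is large, we take both the cycles and the paths to be random walks of one length, and make the paths disjoint using Haxell's theorem. Finally, if $n=O(k^2)$, we use the regularity lemma to find a pillar with $\ell=2$ and $s\in\{3,4\}$. Only this last case sees the constants $2$ and $\frac32$.

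Several ingredients are borrowed. Pruning is a standard operation on expanders (see~\cite{SW,Dra}), and the pigeonhole step in Lemma~\ref{lem-prune} is adapted from~\cite[Lemma~3.7]{LM}. Shortest paths are used to keep legs out of each other's way in~\cite{LM,GL}, and the tops of trees are protected in~\cite{AGH}. Routing by random walks appears in~\cite{BFU}, and hypergraph matchings give disjoint paths in sublinear expanders in~\cite{BM,LMS}. The dense case uses dependent random choice in the manner of~\cite{AKS}.

\subsubsection{Future directions}
We do not determine the best constant for $k=2$. It is at least $6$, since $K_{3,N}$ has no two disjoint cycles, and $10^{100}$ is surely far from the truth. For the unbalanced $K_k$-pillars of~\cite{GL}, our results give the order $k^2$ and the upper bound $(2+o(1))k^2$, but not the leading constant. It would also be interesting to know whether the error terms in Theorem~\ref{thm-sharp} are $O(k)$.

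\medskip
\noindent\textbf{Organisation.} Section~\ref{sec-tools} collects our tools and the extremal examples. In Section~\ref{sec-main} we deduce both theorems from three lemmas, which are proved in Sections~\ref{sec-large}, \ref{sec-medium} and~\ref{sec-dense}.

\section{Tools and building blocks}\label{sec-tools}
\subsection{Notations}
Logarithms are natural. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d_G(v)$ for the degree of $v$. For disjoint sets $X,Y$, the number of edges between them is $e(X,Y)$. The external neighbourhood of $X$ is $N_G(X)$, and $B^r_G(X)$ is the set of vertices at distance at most $r$ from $X$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

To treat both degree conditions at once, for $t\in\mathbb N\cup\{\infty\}$ let
\[
f_t(G)=\sum_{v\in V(G)}\min\{d_G(v),t\}.
\]
Average degree at least $d$ means that $f_\infty(G)\ge d|G|$, and minimum degree at least $d$ means that $f_d(G)\ge d|G|$. Note that $f_t(F\cup F')\le f_t(F)+f_t(F')$ and $f_t(F)\le 2e(F)$.

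\subsection{Sublinear expanders}
We use the following variant of the expanders in~\cite{KSz,HKL}.

\begin{defin}
Let $d\in\mathbb N$, $\alpha>0$ and $\lambda(x)=\max\{1,\log(16x/d)\}$. A graph $G$ with $n\ge d/2$ vertices is an \emph{$(\alpha,d)$-expander} if the following hold.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item\label{E1} Every subgraph $F\subseteq G$ has $e(F)\le d|F|$.
\item\label{E2} For all disjoint $X,B\subseteq V(G)$ with $1\le|X|\le 2n/3$,
\[
|B|+\frac1d\,e\big(X,V(G)\setminus(X\cup B)\big)\ge\frac{\alpha|X|}{\lambda(|X|)^2}.
\]
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem-extract}
Let $0<\eps\le1/2$, $d\in\mathbb N$ and $t\in\{d,\infty\}$. Every nonempty graph $G_0$ with $f_t(G_0)\ge d|G_0|$ contains an $(\eps/12,d)$-expander $G$ with $f_t(G)\ge(1-\eps)d|G|$.
\end{lemma}
\begin{proof}
The function $\varphi(x)=d(1-\eps/\lambda(x))$ is nondecreasing and lies between $(1-\eps)d$ and $d$. Let $G$ be a minimal nonempty subgraph of $G_0$ with $f_t(G)\ge\varphi(|G|)|G|$, and let $n=|G|$. Clearly $n\ge d/2$. A subgraph violating \ref{E1} would contain a subgraph of minimum degree at least $d+1$. Deleting one edge from the latter would contradict the minimality of $G$.

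For \ref{E2}, let $x=|X|$, $y=x+|B|$ and $e'=e(X,V(G)\setminus(X\cup B))$. We may assume $|B|\le x/8$, so that $y\le3n/4$. All but $e'$ edges of $G$ lie in $G-X$ or in $G[X\cup B]$. By minimality,
\[
\varphi(n)n\le f_t(G)\le\varphi(n)(n-x)+\varphi(y)y+2e',
\]
and hence $(\varphi(n)-\varphi(y))x\le 2(d|B|+e')$. Since $\lambda(n)\ge\lambda(y)+\log\frac43$ and $\lambda(y)\le\lambda(x)+\log\frac98$,
\[
\varphi(n)-\varphi(y)\ge\frac{\eps d\log\frac43}{\lambda(y)(\lambda(y)+\log\frac43)}\ge\frac{\eps d}{6\lambda(x)^2}.\qedhere
\]
\end{proof}

\subsection{Three standard tools}
Haxell's theorem~\cite{Hax} states the following. Let $\cF_1,\dots,\cF_p$ be families of sets of size at most $\ell$. Suppose that for every nonempty $I\subseteq[p]$ and every set $T$ with $|T|\le(2\ell-1)(|I|-1)$, some member of $\bigcup_{i\in I}\cF_i$ avoids $T$. Then there are pairwise disjoint sets $F_i\in\cF_i$, $i\in[p]$. We use it in the following form.

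\begin{lemma}\label{lem-haxell}
Let $F_1,\dots,F_p$ be random subsets of a finite set, each of size at most $\ell$, such that $\sum_i\bP(z\in F_i)\le1/(2\ell)$ for every element $z$. Then one can choose a possible value of each $F_i$ so that the chosen sets are pairwise disjoint.
\end{lemma}
\begin{proof}
For $I$ and $T$ as above, $\sum_{i\in I}\bP(F_i\cap T\ne\varnothing)\le|T|/(2\ell)<|I|$.
\end{proof}

Next, write $\vol(Y)$ for the sum of the degrees in $Y$. Cheeger's inequality~\cite{SJ} says that if a connected graph satisfies $e(Y,Y^c)\ge\Phi\min\{\vol(Y),\vol(Y^c)\}$ for all $Y$, then the second largest eigenvalue of its simple random walk is at most $1-\Phi^2/2$.

Lastly, we need the degree form of the regularity lemma~\cite[Theorem~1.10]{KSi}. For every $\zeta>0$ and $\beta\in[0,1]$, the vertex set of any $n$-vertex graph $G$ can be split into a set $V_0$ of size at most $\zeta n$ and a number of \emph{clusters} bounded in terms of $\zeta$, all of the same size $n'\le\lceil\zeta n\rceil$, with the following property. There is a spanning subgraph $G'$ with $d_{G'}(v)\ge d_G(v)-(\beta+\zeta)n$ for all $v$, in which each cluster is independent and each pair of clusters is $\zeta$-regular with density $0$ or more than $\beta$.

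\subsection{Graphs without pillars}
\begin{prop}\label{prop-lower}
Let $k\ge3$. Neither $K_{k^2+k-1,N}$, for any $N$, nor any $(k-1)$-partite graph on $3\binom{k+1}2-1$ vertices contains a balanced $K_k$-pillar.
\end{prop}
\begin{proof}
Both graphs are $K_k$-free, so a balanced $K_k$-pillar in either has $\ell\ge2$, and therefore at least $s\binom{k+1}2$ vertices. As $s\ge3$, this settles the second case. In the first case $s\ge4$. Rotating all the cycles by one step is an automorphism of the pillar which swaps its two colour classes. So each class has at least $2\binom{k+1}2=k^2+k$ vertices, which is impossible.
\end{proof}

The average degree of the first graph tends to $2(k^2+k-1)$ as $N\to\infty$. The second, when complete with parts as equal as possible, has minimum degree $(\frac32-o(1))k^2$. This proves the last sentence of Theorem~\ref{thm-sharp}.

\section{Main lemmas}\label{sec-main}
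The first lemma deals with expanders that are large compared with their degree.

\begin{lemma}\label{lem-large}
Let $d\ge10^{100}$, $2\le k\le\sqrt d$ and $\alpha\ge1/\log d$. Every $(\alpha,d)$-expander with $n\ge d^{30}$ vertices contains a balanced $K_k$-pillar.
\end{lemma}

The second covers the intermediate range.

\begin{lemma}\label{lem-medium}
Let $k\ge2$ and $0<\alpha\le1/24$. Let $G$ be an $n$-vertex $(\alpha,d)$-expander and put $\eta=\alpha/\lambda(n)^2$. If
\[
n\ge10^{14}k^2\eta^{-10}\qquad\text{and}\qquad d\ge10^{11}k\eta^{-9}\log n,
\]
then $G$ contains a balanced $K_k$-pillar.
\end{lemma}

The third is needed only for the sharp constants.

\begin{lemma}\label{lem-dense}
Let $0<\gamma\le1/10$ and $K\ge1$, and let $k$ be sufficiently large. Let $\sigma\in\{3,4\}$ and $d=\lceil(\sigma+10\gamma)k^2/2\rceil$. Put $t=\infty$ if $\sigma=4$, and $t=d$ if $\sigma=3$. Every graph $G$ with $1\le n\le Kk^2$ vertices and $f_t(G)\ge(1-\gamma/100)dn$ contains a balanced $K_k$-pillar.
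\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
Let $d=10^{100}\binom k2\ge10^{100}k^2/4$. By Lemma~\ref{lem-extract} with $\eps=1/2$, we may work in an $n$-vertex $(1/24,d)$-expander. If $n\ge d^{30}$, apply Lemma~\ref{lem-large}. Otherwise $\lambda:=\lambda(n)=\log(16n/d)\le30\log d$, and we check the hypotheses of Lemma~\ref{lem-medium} with $\eta^{-1}=24\lambda^2$. As $\lambda^{20}\le20!\,e^\lambda$, we have
\[
10^{14}k^2\eta^{-10}\le10^{47}k^2e^\lambda\le de^\lambda/16=n.
\]
As $80(\log d)^{19}\le\sqrt d$ for all $d\ge10^{100}$, we also have
\[
10^{11}\eta^{-9}\log n\le4\cdot10^{51}(\log d)^{19}\le10^{50}\sqrt d/2\le d/k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
It is enough to prove the statement with $6\gamma$ in place of $\gamma$, where $\gamma\le1/10$. Take $\sigma=4$ under the average degree hypothesis and $\sigma=3$ under the minimum degree hypothesis, and define $d,t$ as in Lemma~\ref{lem-dense}. Lemma~\ref{lem-extract} gives an $n$-vertex $(\alpha,d)$-expander $G$ with $\alpha=\gamma/1200$ and $f_t(G)\ge(1-\gamma/100)dn$.

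Choose $K=K(\gamma)\ge1$ so that $x\ge10^{14}\alpha^{-10}(\log16x)^{20}$ for all $x\ge K$, and let $k$ be large. If $n\le Kk^2$, apply Lemma~\ref{lem-dense}. If $n\ge d^{30}$, apply Lemma~\ref{lem-large}. In the remaining range Lemma~\ref{lem-medium} applies. Its first condition holds because $\lambda(n)\le\log(16n/k^2)$, and its second because $d\ge k^2$ and $\log n=O(\log k)$. Sharpness was shown after Proposition~\ref{prop-lower}.
\end{proof}

\section{Krakens at anchor}\label{sec-large}
Here we prove Lemma~\ref{lem-large}. We first set aside many small trees, called anchors, any two of which can be joined whatever small set has been used so far. We then repeatedly prune the unused part of the graph, take a shortest cycle, and tie its vertices to fresh anchors. Some of these cycles will be the cycles of the pillar, and others will correct the lengths of its paths.

Throughout the section, $G$ is as in Lemma~\ref{lem-large}, and
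\begin{gather*}
\Lambda=\log n,\qquad h(x)=10^6\log^3(dx),\qquad\delta=d/h(1),\\
D=\lceil\Lambda^6\rceil,\qquad u=\lceil d\Lambda^{21}\rceil,\qquad w=\lceil d^2\Lambda^{50}\rceil,\qquad M=\lceil n^{2/5}\rceil.
\end{gather*}
Since $\Lambda\ge30\log d>6900$, we have $\Lambda\le n^{0.0013}$ and
\begin{equation}\label{eq-par}
w\le n^{0.14},\qquad h(n)\le\Lambda^5/40\le n^{0.01},\qquad\delta\ge4d^{0.86},\qquad h(x)\le dx\ \text{ for }x\ge1.
\end{equation}

\subsection{Pruning}
Let $H$ be an induced subgraph of $G$. A \emph{pocket} of $H$ is either a single vertex of degree less than $\delta$ in $H$, or a set $P$ with $1\le|P|\le|H|/2$ and $|N_H(P)|<|P|/h(|P|)$. We call $H$ \emph{tidy} if it has no pocket. A \emph{pruning} starts from $G$ and, at each step, deletes either a pocket of the current graph or one arbitrary vertex. Its \emph{cost} is the number of steps of the latter type.

\begin{lemma}\label{lem-prune}
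A pruning of cost at most $w$ deletes at most $n^{1/3}$ vertices.
\end{lemma}
\begin{proof}
Let $W$ be the set of arbitrarily deleted vertices, and let $P_1,P_2,\dots$ be the deleted pockets in order. If $P_i$ is a vertex of low degree, let $E_i$ be its set of edges at the time of deletion and let $B_i=\varnothing$. Otherwise let $B_i$ be its neighbourhood at that time and let $E_i=\varnothing$. In both cases
\[
|B_i|+|E_i|/d\le g_i:=|P_i|/h(|P_i|).
\]
Put $B=\bigcup_iB_i$, $E=\bigcup_iE_i$ and $P_i'=P_i\setminus B$.

Every edge $xy$ of $G$ with $x\in P_i'$ and $y\notin P_i\cup B_i\cup W$ lies in $E$. Indeed, if $y$ is still present when $P_i$ is deleted, then $xy\in E_i$. Otherwise $y\in P_j$ for some $j<i$, and then $xy\in E_j$ because $x\notin B_j$.

Let $e_i$ be the number of edges of $E$ meeting $P_i$, and let $c_i=|B_i|+|P_i\cap B|+e_i/d$. The pockets are disjoint, so $\sum_ic_i\le2\sum_ig_i$. Call $P_i$ \emph{good} if $c_i\le4g_i$. The good pockets account for at least half of $\sum_ig_i$, whence
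\begin{equation}\label{eq-good}
\sum_i|P_i|\le h(n)\sum_ig_i\le2h(n)\sum_{P_i\text{ good}}g_i\le h(n)\sum_{P_i\text{ good}}|P_i|.
\end{equation}
Note also that $|P_i'|\ge|P_i|/2$ when $P_i$ is good.

\begin{claim}\label{claim-pocket}
Suppose that $p\ge1$ good pockets have the same size $x$, that $W_0\subseteq W$ contains all their neighbours in $W$, and that $px\le\min\{2n/3,(dx)^{105}\}$. Then $|W_0|>px/h(x)$.
\end{claim}
\begin{poc}
Suppose not. Let $X$ be the union of the corresponding sets $P_i'$, and let $B'$ be the union of $W_0$ and the corresponding sets $B_i$ and $P_i\cap B$. Then $X$ and $B'$ are disjoint, and every edge from $X$ to a vertex outside $X\cup B'$ lies in $E$. By \ref{E2}, and as $\alpha\ge1/\log(dx)$,
\[
\frac{5px}{h(x)}\ge|W_0|+\sum c_i\ge\frac{\alpha|X|}{\lambda(|X|)^2}\ge\frac{px}{2\cdot105^2\log^3(dx)},
\]
where the sum is over our $p$ pockets. This contradicts the definition of $h$.
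\end{poc}

First consider sizes $x\le n/2$ with $dx\ge\Lambda^{1/2}$, and let $p=\lceil wh(x)/x\rceil$. Here $w\le2(dx)^{102}$, so by~\eqref{eq-par} we have $px\le x+wh(x)\le\min\{2n/3,(dx)^{105}\}$. The claim with $W_0=W$ shows that fewer than $p$ good pockets have size $x$. They therefore cover at most $wh(n)$ vertices, and there are none if $x>wh(n)$. Over all such $x$, the good pockets cover at most $(wh(n))^2\le n^{0.3}$ vertices.

Now consider sizes $x$ with $dx<\Lambda^{1/2}$, which exist only if $\Lambda>d^2\ge10^{200}$. At most $w$ vertices outside $W$ have more than $2d$ neighbours in $W$, since otherwise $W$ and $|W|$ of these vertices violate \ref{E1}. So at most $w$ pockets contain such a vertex. Any other pocket of size $x$ has at most $2dx$ neighbours in $W$, and the number of possibilities for this neighbourhood is at most
\[
(w+1)^{2\Lambda^{1/2}}\le\exp(104\Lambda^{1/2}\log\Lambda)\le n^{0.01}.
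\]
Apply the claim with $p=\lceil2dh(x)\rceil$, noting that $px\le3(dx)^2\le3\Lambda$. It shows that the good pockets with a given size $x$ and a given neighbourhood of this kind cover at most $3\Lambda$ vertices. Altogether, the good pockets of these small sizes cover at most $w\Lambda^{1/2}+3\Lambda^{3/2}n^{0.01}\le n^{0.2}$ vertices.

By~\eqref{eq-good}, the pruning deletes at most $w+h(n)(n^{0.3}+n^{0.2})\le n^{1/3}$ vertices.
\end{proof}

We now settle the issue of parity. If some pruning of cost at most $w/2$ ends in a bipartite tidy graph, let $H_0$ be this graph and set $q=2$. Otherwise, let $H_0$ be a tidy graph obtained by a pruning of cost $0$ and set $q=1$. In either case $|H_0|\ge n/2$, and continuing the pruning gives the following.
\begin{enumerate}[label=\textbf{P}]
\item\label{P} For every $Z\subseteq V(H_0)$ with $|Z|\le w/2$, the graph $H_0-Z$ contains a tidy graph $H$ with $|H|\ge n/2$. If $q=2$ then $H$ is bipartite, and if $q=1$ then it is not.
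\end{enumerate}
The pillar will be built inside $H_0$.

\subsection{Anchors}
Let $H$ be tidy, and let $X\ne\varnothing$ and $Z$ be disjoint vertex sets with $|Z|\le|X|/(2h(n))$. The balls around $X$ in $H-Z$ grow by a factor of at least $1+1/(2h(n))$ at each step until they have more than $|H|/2$ vertices. As $D\ge40h(n)\Lambda$, we get
\begin{equation}\label{eq-ball}
|B^D_{H-Z}(X)|>|H|/2.
\end{equation}
In particular, $H$ has diameter at most $2D$.

There are $u$ disjoint rooted trees $T_1,\dots,T_u$ in $H_0$, each with $M$ vertices and depth at most $D$. To see this, let $Z$ be the union of the trees found so far, and take any set $X$ of $\lceil2h(n)uM\rceil\le5n^{0.55}$ other vertices. By~\eqref{eq-ball}, some vertex of $X$ has at least $n^{0.45}/20\ge M$ vertices within distance $D$ in $H_0-Z$. Breadth-first search from it gives the next tree.

The \emph{anchor} $A_j$ is the set of vertices of $T_j$ with at least $M/(2u)$ descendants, where a vertex counts as its own descendant. It spans a subtree of diameter at most $2D$ containing the root, and has at most $2u$ vertices at each depth. So the union $\cA$ of all the anchors satisfies
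\begin{equation}\label{eq-anchors}
|\cA|+u\le2u^2(D+1)+u\le w/2.
\end{equation}

\begin{lemma}\label{lem-link}
Let $U\subseteq V(H_0)\setminus\cA$ with $|U|\le u$, and let $A$ be an anchor. Let $X$ be either another anchor or a set of at least $M/3$ vertices of $H_0-\cA-U$. Then $H_0$ contains a path from $X$ to $A$ of length at most $4D$ whose interior avoids $\cA\cup U$.
\end{lemma}
\begin{proof}
Say $A=A_j$. Each vertex of $U\cap V(T_j)$ has fewer than $M/(2u)$ descendants. Hence at least $M/2-|A_j|\ge M/3$ vertices of $T_j-A_j$ are joined to $A_j$ in $T_j-U$, by paths of length at most $D$. Let $Y$ be the set of these vertices. If $X$ is an anchor, define $Y'$ for it in the same way, and otherwise let $Y'=X$. Since $M/3\ge2h(n)w$, by~\eqref{eq-ball} the balls of radius $D$ around $Y$ and $Y'$ in $H_0-\cA-U$ meet. This gives a walk of length at most $4D$, which contains the required path.
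\end{proof}

\subsection{Legs}
A \emph{leg} at a vertex $v$ of a cycle $C$ is a path in $H_0$ of length at most $6D$ from $v$ to an anchor, whose interior avoids $\cA\cup V(C)$.

\begin{lemma}\label{lem-legs}
Let $U\subseteq V(H_0)\setminus\cA$ with $|U|\le u/2$, and suppose that at most $u/2$ anchors are marked as used. Let $H\subseteq H_0-\cA-U$ be tidy with $|H|\ge n/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C$ is a shortest cycle of $H$, then $|C|\le\Lambda$ and there are $k-1$ legs at each vertex of $C$.
\item If $C$ is a shortest odd cycle of $H$, then $|C|\le4D+1$ and, for any two vertices of $C$, there is a leg at each.
\end{enumerate}
In both cases the legs can be chosen to be internally disjoint, to avoid $U$, and to end in distinct unused anchors.
\end{lemma}
\begin{proof}
Let $s=|C|$, and let $t$ be the number of legs required. In both cases $C$ is isometric, that is, distances along $C$ equal distances in $H$. The bounds on $s$ follow from the minimum degree and the diameter of $H$, respectively. Moreover, $C$ is induced and no vertex has more than five neighbours on it. As $\delta-2\ge5k$, Hall's theorem gives distinct vertices $x_1,\dots,x_t$ of $H-V(C)$ such that $x_j$ is adjacent to the vertex where the $j$-th leg should start.

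Let $\rho=\max\{0,\lceil s/4\rceil-2\}$ in case (i), and $\rho=0$ in case (ii). Put $S_j=B^\rho_{H-V(C)}(x_j)$. These sets are pairwise disjoint. This is clear if $\rho=0$, and otherwise an intersection would give a cycle of length at most $2\rho+2+s/2<s$. The graph $H-V(C)$ has minimum degree at least $\delta-5$, and if $\rho\ge1$ it has girth greater than $4\rho+4$. Therefore
\begin{equation}\label{eq-start}
|B^{\rho+1}_{H-V(C)}(x_j)|\ge(\delta-6)^{\rho+1}\ge2b,\qquad\text{where }b:=d^{0.86(\rho+1)}.
\end{equation}

We build the legs one at a time. Let $Q$ consist of $V(C)$ and the interiors of the legs built so far, and let $S$ be the union of the sets $S_j$ whose legs are still missing. Delete $U$, $Q$ and the used anchors from $H_0$, and in the resulting graph take a shortest path $R$ from $S$ to an unused anchor. If $R$ starts in $S_j$, extend it back to $x_j$ inside $S_j$, and then to $C$. This is the $j$-th leg, and we mark its anchor as used. Since $R$ meets $S$ only in its first vertex, the sets $S$ and $Q$ stay disjoint. As $\rho+1\le D$, it remains to show that $R$ exists and has length at most $5D$.

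Write $B_r=B^r_{H-Q}(S)$ and $\tau=4k(\rho+2)^2$.

\begin{claim}
For every $r\ge1$, we have $|N_H(B_{r-1})\cap Q|\le\tau r$.
\end{claim}
\begin{poc}
Consider an earlier path $R'$. It was a shortest path from a superset of $S$, in an induced subgraph of $H_0$ containing $H-Q$. So only its first $r+1$ vertices can lie in $N_H(B_{r-1})$, and the corresponding leg contributes at most $\rho+r+1\le(\rho+2)r$ vertices outside $C$. In case (i) we have $s\le4(\rho+2)$, and the total is at most $s+s(k-1)(\rho+2)r\le\tau r$. In case (ii), a vertex of $C$ in $N_H(B_{r-1})$ is within distance $r+1$ of one of the two given vertices. Since $C$ is isometric, the total is at most $2(2r+3)+2r\le\tau r$.
\end{poc}

As $k\le\sqrt d$, we have $\tau\le16d^{(\rho+1)/2}\le16b^{0.59}\le b$. Thus $|B_1|\ge b$, by~\eqref{eq-start} and the claim. Every $x\ge b\ge d^{0.86}\ge10^{86}$ satisfies $h(x)\le1.1\cdot10^7\log^3x$, and so
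\begin{equation}\label{eq-thin}
8\tau h(x)^2\log x\le2\cdot10^{16}x^{0.59}\log^7x\le x.
\end{equation}
We show by induction on $r\ge1$ that, as long as $x:=|B_r|\le|H|/2$,
\[
|B_{r+1}|\ge x+\frac{x}{2h(x)}.
\]
The earlier instances give $\log x\ge(r-1)/(3h(x))$, so $r+1\le4h(x)\log x$. By~\eqref{eq-thin}, we get $\tau(r+1)\le x/(2h(x))$. On the other hand, tidiness and the claim give $|B_{r+1}|\ge x+x/h(x)-\tau(r+1)$. This completes the induction.

It follows that $|B_D|>|H|/2\ge M$. We have $|Q|\le7k\Lambda D\le u/2$, and an unused anchor remains because $t\le k\Lambda<u/2$. Lemma~\ref{lem-link}, with $U\cup Q$ in place of $U$, joins $B_D$ to this anchor by a path of length at most $4D$. Hence $R$ exists and has length at most $5D$.
\end{proof}

\subsection{Assembling the pillar}
\begin{proof}[Proof of Lemma~\ref{lem-large}]
Let $\ell=1000D^2$. Throughout, $U$ denotes the set of vertices outside $\cA$ used so far. We check at the end that $|U|\le u/2$ and that at most $u/2$ anchors are used. Given this, \eqref{eq-anchors} allows us to apply \ref{P} with $Z=\cA\cup U$, followed by Lemma~\ref{lem-legs}, at any time.

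First use Lemma~\ref{lem-legs}(i) to build $k\lfloor\Lambda\rfloor$ krakens, each consisting of a cycle of length at most $\Lambda$ with $k-1$ legs at every vertex. Some $k$ of the cycles have the same length $s$. Label these $v_{a,1}\dots v_{a,s}$, $a\in[k]$. If $q=2$, do so with all the vertices $v_{a,1}$ in one colour class of $H_0$. Assign the $k-1$ legs at $v_{a,i}$ to the $k-1$ indices $b\ne a$.

We can also build a new \emph{adjuster} whenever we wish. This is a cycle with two legs, at vertices which divide it into arcs whose lengths differ by exactly $q$. If $q=2$, use Lemma~\ref{lem-legs}(i) and keep two of the legs. If $q=1$, use Lemma~\ref{lem-legs}(ii). The shorter arc has length at most $2D$, and the adjuster has at most $17D$ vertices outside $\cA$.

We now join the pairs $v_{a,i},v_{b,i}$ in turn. Start along the assigned leg at $v_{a,i}$. While the current path has length at most $\ell-36D$, build a new adjuster and use Lemma~\ref{lem-link} to link the anchor where the path ends to one anchor of the adjuster. Extend the path through its current anchor, along the link, through the next anchor, and then along the first leg, the shorter arc and the second leg of the adjuster. This adds at least one edge and at most
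\[
2D+4D+2D+6D+2D+6D=22D
\]
edges. When we stop, the length lies in $(\ell-36D,\ell-14D]$. Finish by linking to the anchor of the assigned leg at $v_{b,i}$ and following that leg, which adds at most $14D$ edges. Each anchor is traversed at most once, so we obtain a path, of length in $(\ell-36D,\ell]$.

This path passes through at least $(\ell-42D)/(22D)\ge36D$ adjusters. If $q=2$, its ends lie in the same colour class, so its length is even, as is $\ell$. Switching to the longer arc in a suitable number of adjusters therefore makes the length exactly $\ell$.

There are at most $k^2\Lambda/2$ pairs, and each uses at most $\ell$ adjusters and $\ell+1$ links. Hence
\[
|U|\le7k^2\Lambda^2D+\tfrac12k^2\Lambda(21\ell+4)D\le12000k^2\Lambda D^3\le u/2,
\]
and at most $k^2\Lambda^2+k^2\Lambda\ell\le u/2$ anchors are used. The $k$ cycles and these paths form a balanced $K_k$-pillar.
\end{proof}

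\section{Pillars adrift}\label{sec-medium}
\begin{proof}[Proof of Lemma~\ref{lem-medium}]
Write $\lambda=\lambda(n)=\log(16n/d)$. Let $L$ be an even integer between $290\eta^{-5/2}$ and $300\eta^{-5/2}$, and set
\[
\ell=3L,\qquad u=\lceil2600k^2\ell^3/\eta\rceil,\qquad\delta=\eta d/4.
\]
The hypotheses give $n\ge16u/\eta$ and $\delta\ge10k\ell^3\log n$.

\smallskip
\noindent\emph{A rapidly mixing subgraph.} Let $W$ consist of $u$ vertices of largest degree. By \ref{E1}, every other vertex has degree at most $2dn/u$. Let $X\subseteq V(G)\setminus W$ be a largest set with $|X|\le2n/3$ and
\[
e\big(X,V(G)\setminus(X\cup W)\big)\le\eta d|X|/2.
\]
By \ref{E2}, $|X|\le2u/\eta\le n/8$, so $G_1=G-W-X$ has at least $3n/4$ vertices. By the maximality of $X$, every $Y\subseteq V(G_1)$ with $|Y|\le|G_1|/2$ sends at least $\eta d|Y|/2$ edges to the rest of $G_1$.

Let $H$ be a spanning bipartite subgraph of $G_1$ with as many edges as possible. It contains at least half of the edges of every cut $(Y,Y^c)$, since otherwise we could move each vertex of $Y$ to the other side. So $e_H(Y,Y^c)\ge\delta|Y|$ whenever $|Y|\le|H|/2$. In particular, $H$ is connected and has minimum degree at least $\delta$. For such $Y$, \ref{E1} gives
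\[
\vol_H(Y)\le2d|Y|+e_H(Y,Y^c)\le9e_H(Y,Y^c)/\eta.
\]

Let $P$ be the transition matrix of the simple random walk on $H$, and let $\pi(v)=d_H(v)/(2e(H))$. As $3\delta n/4\le2e(H)\le2dn$, for all vertices $x,y$ and all $j\ge1$ we have
\begin{equation}\label{eq-pi}
\pi(x)\le\frac{11}{\eta u}\le\frac1{216k^2\ell^3}\qquad\text{and}\qquad P^j(x,y)\le\frac1\delta.
\end{equation}
By Cheeger's inequality and the symmetry of the spectrum, all eigenvalues of $P$ other than the simple eigenvalues $\pm1$ have absolute value at most $1-\eta^2/162$. Suppose that $j\ge L$ has the same parity as the distance from $x$ to $y$. The spectral decomposition and the Cauchy--Schwarz inequality give
\[
\left|\frac{P^j(x,y)}{\pi(y)}-2\right|\le e^{-(j-2)\eta^2/162}\max_z\frac{P^2(z,z)}{\pi(z)}\le e^{-(j-2)\eta^2/162}\cdot\frac{2e^\lambda}{\eta^2}\le1.
\]
In the last step we used $\lambda+\log(2/\eta^2)\le1.7\eta^{-1/2}$, which follows from $\eta\lambda^2\le1/24$. Hence
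\begin{equation}\label{eq-mix}
\pi(y)\le P^j(x,y)\le3\pi(y).
\end{equation}
For $j$ of the other parity, $P^j(x,y)=0$.

\smallskip
\noindent\emph{Bridges.} Let $x,y$ lie in the same colour class, possibly with $x=y$. The \emph{$x,y$-bridge} is the random walk $X_0=x,X_1,\dots,X_\ell$ conditioned on $X_\ell=y$. Its reversal is the $y,x$-bridge. By~\eqref{eq-mix}, for $1\le i\le\ell/2$,
\begin{equation}\label{eq-bridge}
\bP(X_i=z)=\frac{P^i(x,z)P^{\ell-i}(z,y)}{P^\ell(x,y)}\le3P^i(x,z).
\end{equation}
Put $\mu_x(z)=\sum_{i=1}^{\ell/2}P^i(x,z)\le\ell/(2\delta)$. Then $z$ is an internal vertex of the bridge with probability at most $3\mu_x(z)+3\mu_y(z)$.

\begin{claim}\label{claim-bridge}
For any set $Z$, the vertices $X_1,\dots,X_{\ell-1}$ are distinct and avoid $Z$ with probability at least $1-3\ell(\ell+|Z|)/\delta$.
\end{claim}
\begin{poc}
The probability of meeting $Z$ is at most $3\ell|Z|/\delta$. So it suffices to show, for $0<i<j<\ell$, that
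\[
\bP(X_i=X_j)=\frac1{P^\ell(x,y)}\sum_zP^i(x,z)P^{j-i}(z,z)P^{\ell-j}(z,y)\le\frac3\delta.
\]
One of $i$, $j-i$ and $\ell-j$ is at least $L$, and by reversal we may assume that it is one of the last two. If $\ell-j\ge L$, then $P^{j-i}(z,z)P^{\ell-j}(z,y)\le3\pi(y)/\delta$ by~\eqref{eq-pi} and~\eqref{eq-mix}. If $j-i\ge L$, the same product is at most $3\pi(z)P^{\ell-j}(z,y)=3\pi(y)P^{\ell-j}(y,z)\le3\pi(y)/\delta$. Now sum over $z$ and use $P^\ell(x,y)\ge\pi(y)$.
\end{poc}

\noindent\emph{The cycles.} Fix a colour class. Independently for each $a\in[k]$, choose $x$ from this class with probability $2\pi(x)$, and let $v_{a,1}\dots v_{a,\ell}v_{a,1}$ be an $x,x$-bridge. By~\eqref{eq-bridge}, reversal and stationarity, $\bP(v_{a,i}=z)\le6\pi(z)$ for all $a,i,z$. By Claim~\ref{claim-bridge} and~\eqref{eq-pi}, these walks are disjoint cycles except with probability at most
\[
\frac{6k\ell^2}\delta+\binom k2\sum_z(6\ell\pi(z))^2<\frac14.
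\]

For each vertex $z$, let $Y_z=\sum_{a,i}\mu_{v_{a,i}}(z)$. This is a sum of $k$ independent variables with values in $[0,c]$, where $c=\ell^2/(2\delta)$. Its mean is at most $3k\ell^2\pi(z)\le\theta/6$, where $\theta=1/(12k\ell)$. Chernoff's bound gives
\[
\bP(Y_z\ge\theta)\le2^{-\theta/c}=2^{-\delta/(6k\ell^3)}\le\frac1{4n}.
\]
We can therefore fix $k$ disjoint cycles for which $Y_z\le\theta$ for every $z$.

\smallskip
\noindent\emph{The paths.} For each $a<b$ and $i\in[\ell]$, take the $v_{a,i},v_{b,i}$-bridge and condition on it being a path whose interior avoids the cycles. By Claim~\ref{claim-bridge}, this event has probability at least $1/2$. Each $v_{a,i}$ belongs to $k-1$ pairs. So the expected number of these random paths having a given vertex $z$ in their interior is at most $6kY_z\le1/(2\ell)$. By Lemma~\ref{lem-haxell}, the paths can be chosen with disjoint interiors. This gives a balanced $K_k$-pillar with $s=\ell$.
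\end{proof}

\section{Building in a tight space}\label{sec-dense}
\begin{proof}[Proof of Lemma~\ref{lem-dense}]
Put $m=k^2/2$, so that $m\le n\le2Km$, and choose $1/k\ll\zeta\ll\beta\ll\gamma,1/K$. Apply the regularity lemma to obtain $G'$ and clusters of size $n'$. Call two clusters \emph{adjacent} if their pair has positive density in $G'$, and let $\Gamma(A)$ be the union of the clusters adjacent to $A$. For every $v\in A$,
\begin{equation}\label{eq-gamma}
|\Gamma(A)|\ge d_G(v)-(\beta+2\zeta)n\ge d_G(v)-\gamma m/2.
\end{equation}

\begin{claim}\label{claim-clusters}
For some $s\in\{3,4\}$ there is a closed walk $A_1\dots A_sA_1$ of adjacent clusters such that $|\bigcup_{i\in I}\Gamma(A_i)|\ge(1+2\gamma)m|I|$ for every $I\subseteq[s]$.
\end{claim}
\begin{poc}
Suppose that $\sigma=4$. By~\eqref{eq-gamma}, the average of $|\Gamma(A)|$ is at least $4(1+2\gamma)m$. In the graph of clusters, pass to a subgraph whose average degree is no smaller and whose minimum degree is at least half of the original average. In it, take a cluster $A$ of maximum degree and a neighbour $B$. Then $|\Gamma(A)|\ge4(1+2\gamma)m$ and $|\Gamma(B)|\ge2(1+2\gamma)m$, so the walk $ABABA$ works.

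Suppose that $\sigma=3$. Call $A$ \emph{low} if $|\Gamma(A)|<3(1+2\gamma)m$, and \emph{high} otherwise. By~\eqref{eq-gamma}, a vertex in a low cluster has degree at most $d-3\gamma m$. Since $dn-f_d(G)\le\gamma mn/20$, the low clusters cover at most $n/60$ vertices, and hence the high clusters cover at least $n/2$. By double counting, there is a high cluster $A$ such that at most $m$ vertices of $\Gamma(A)$ lie in low clusters. Let $B$ be a high neighbour of $A$. If $A$ and $B$ have a common high neighbour, take the resulting triangle. Otherwise $|\Gamma(A)\cup\Gamma(B)|\ge6(1+2\gamma)m-m\ge4(1+2\gamma)m$, and $ABABA$ works.
\end{poc}

As $n'$ is much smaller than $\gamma m$, Hall's theorem gives disjoint sets $T_i\subseteq\Gamma(A_i)$, $i\in[s]$, each of size at least $(1+\gamma)m$ and each a union of clusters other than $A_1,\dots,A_s$. We will place $v_{1,i},\dots,v_{k,i}$ in $A_i$ and join them by paths of length two through $T_i$. From now on, adjacency of vertices refers to $G'$.

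\smallskip
\noindent\emph{Typical pairs.} Fix $i\in[s]$. For $x\in T_i$, let $p(x)>\beta$ be the density between $A_i$ and the cluster of $x$. For $v,v'\in A_i$, let $N(v,v')$ be their common neighbourhood in $T_i$. Call $(v,v')$ \emph{typical} if
\[
\sum_{x\in N(v,v')}p(x)^{-2}\ge(1-\gamma/8)|T_i|.
\]
If a cluster in $T_i$ has density $p$ to $A_i$, then all but a $2\zeta$-fraction of the pairs have at least $(p-\zeta)^2n'$ common neighbours in it. So the amount by which its contribution to the sum falls short of $n'$ is at most $4\zeta n'/\beta$ on average. By Markov's inequality, at most a $\sqrt\zeta$-fraction of the pairs are atypical.

Choose $y\in T_i$ uniformly at random, and let $A_i'$ be its neighbourhood in $A_i$. A pair $(v,v')$ lies in $A_i'\times A_i'$ with probability $|N(v,v')|/|T_i|$. Also, $|A_i'|\ge\beta n'/2$ with probability at least $1-\zeta$. By Markov's inequality, we can fix $y$ so that $|A_i'|\ge\beta n'/2$ and
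\begin{equation}\label{eq-drc}
\sum_{\substack{v,v'\in A_i'\\(v,v')\text{ atypical}}}\frac1{|N(v,v')|}\le\frac{2\sqrt\zeta\,n'^2}m.
\end{equation}
Every pair in $A_i'$ has the common neighbour $y$.

\smallskip
\noindent\emph{The cycles.} By the counting lemma for regular pairs, at least $\kappa n'^s$ tuples in $A_1'\times\dots\times A_s'$ form closed walks, where $\kappa\in(0,1)$ depends only on $\beta$. Choose $k+\lceil\sqrt k\rceil$ of these tuples independently and uniformly. The law $\mu_i$ of the $i$-th coordinate of a tuple gives each vertex probability at most $1/(\kappa n')$.

Let $T_i'$ be the set of $x\in T_i$ whose neighbourhood has $\mu_i$-measure at most $p(x)+2\zeta/\kappa$. Then $|T_i\setminus T_i'|\le\zeta|T_i|$. Indeed, let $X$ be a set of at least $\zeta n'$ vertices in a cluster of density $p$ to $A_i$. All but $\zeta n'$ vertices of $A_i$ have at most $(p+\zeta)|X|$ neighbours in $X$. So the average over $X$ of the measure of the neighbourhood is at most $p+\zeta+\zeta/\kappa$, and $X$ meets $T_i'$.

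The expected number of coincidences among all the chosen coordinates is $O(k^2/(\kappa n'))$, which is bounded independently of $k$. With probability $1-o(1)$ there are at most $\sqrt k$ of them, and we can then discard $\lceil\sqrt k\rceil$ tuples to leave $k$ disjoint cycles $v_{a,1}\dots v_{a,s}$, $a\in[k]$. With positive probability the following also hold for every $i\in[s]$.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} Each $x\in T_i'$ is adjacent to at most $(1+\gamma/16)p(x)k$ of $v_{1,i},\dots,v_{k,i}$.
\item\label{D2} The sum of $1/|N(v_{a,i},v_{b,i})|$ over the atypical pairs with $a<b$ is at most $\gamma/8$.
\end{enumerate}
Here \ref{D1} holds with probability $1-o(1)$ by Chernoff's bound and a union bound. For \ref{D2}, the corresponding sum before discarding has mean at most $3\sqrt\zeta/\kappa^2$ by~\eqref{eq-drc}, and we apply Markov's inequality.

\smallskip
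\noindent\emph{The paths.} Fix $i$. Each pair $v_{a,i},v_{b,i}$ with $a<b$ gives weight to its common neighbours in $T_i$, as follows. An atypical pair divides weight $1$ equally among them. A typical pair gives weight
\[
\frac1{(1-\gamma/4)p(x)^2|T_i|}
\]
to each common neighbour $x\in T_i'$. Since $|T_i\setminus T_i'|\le\zeta|T_i|$ and $\zeta/\beta^2\le\gamma/8$, every pair gives out total weight at least $1$. By \ref{D1} and \ref{D2}, every vertex receives at most
\[
\frac{(1+\gamma/16)^2}{(1-\gamma/4)(1+\gamma)}+\frac\gamma8\le1.
\]
Thus Hall's condition holds, and the $\binom k2$ pairs have distinct common neighbours in $T_i$. The sets $T_i$ are disjoint from each other and from the cycles, so we obtain a balanced $K_k$-pillar with $\ell=2$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGH} J. Ai, G. Gutin and Y. Hao, A linear bound for nested cycles without geometric crossings, arXiv:2609.02234.
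\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003).
\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H os and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998).
\bibitem{BFU} A. Broder, A. Frieze and E. Upfal, Existence and construction of edge-disjoint paths on expander graphs, \emph{SIAM J. Comput.} 23 (1994).
\bibitem{BM} M. Buci\'c and R. Montgomery, Towards the Erd\H os--Gallai cycle decomposition conjecture, \emph{Adv. Math.} 437 (2024).
\bibitem{Dra} N. Dragani\'c, New tools for sparse graph embeddings: Hybrid expanders and application to nested cycles, arXiv:2610.16572.
\bibitem{GHLPW} I. Gil Fern\'andez, J. Hyde, H. Liu, O. Pikhurko and Z. Wu, Disjoint isomorphic balanced clique subdivisions, arXiv:2204.12465.
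\bibitem{GKKL} I. Gil Fern\'andez, J. Kim, Y. Kim and H. Liu, Nested cycles with no geometric crossings, \emph{Proc. Amer. Math. Soc. Ser. B} 9 (2022).
\bibitem{GL} I. Gil Fern\'andez and H. Liu, How to build a pillar: a proof of Thomassen's conjecture, arXiv:2201.07777.
\bibitem{HKL} J. Haslegrave, J. Kim and H. Liu, Extremal density for sparse minors and subgraphs, \emph{Int. Math. Res. Not.} (2022).
\bibitem{Hax} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).
\bibitem{KSi} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2 (1996).
\bibitem{KSz} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{LMS} S. Letzter, A. Methuku and B. Sudakov, Nearly Hamilton cycles in sublinear expanders, and applications, arXiv:2503.07147.
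\bibitem{LM} H. Liu and R. Montgomery, A solution to Erd\H os and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{LTWY} B. Luan, Y. Tang, G. Wang and D. Yang, Balanced subdivisions of cliques in graphs, arXiv:2204.12012.
\bibitem{Mad} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967).
\bibitem{Mon} R. Montgomery, Recent progress in graph theory using expansion, arXiv:2607.26049.
\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, Dense graphs without 3-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995).
\bibitem{SW} T. Saranurak and D. Wang, Expander decomposition and pruning: faster, stronger, and simpler, \emph{Proc. SODA} (2019).
\bibitem{SJ} A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989).
\bibitem{Tho} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989).
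\end{thebibliography}

\end{document}
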